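\documentclass{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hypone}{Hypothesis (H1)}
\newtheorem*{hyptwo}{Hypothesis (H2)}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm d}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\supp}{\mathrm{supp}}

\title[A short proof of quasi-ergodicity for random logistic maps]{A short proof of quasi-ergodicity for random logistic maps with escape}
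\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castro, Goverse, Lamb and Rasmussen determined the Yaglom and quasi-ergodic limits of the random logistic map $Y_{n+1}=\omega_nY_n(1-Y_n)$, absorbed outside $[0,1]$, when the $\omega_n$ are independent and uniform on $[a,b]$ with $1\le a<4<b$. We give a short, self-contained proof of their theorem. Adding the values of a density at $y$ and $1-y$ gives a lower bound for the spectral radius of the transfer operator. This bound produces a bounded quasi-stationary density, and Doeblin's argument does the rest. The proof also gives rates of convergence and extends to $a<1$ when $ab>1$. Separately, we give short proofs of their general theorems on absorbing chains with an integrable eigenfunction.
\end{abstract}

\maketitle

\section{Introduction}

When the orbits of a random dynamical system can leave a region $M$, one stops them at the exit time $\tau$ and obtains an absorbing Markov chain $X_n$. The orbits that survive for a long time are described by the \emph{Yaglom limit} and the \emph{quasi-ergodic limit} of an observable $h$, which are, respectively,
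\[
\lim_{n\to\infty}\mathbb E_x[h(X_n)\mid\tau>n]
\qquad\text{and}\qquad
\lim_{n\to\infty}\mathbb E_x\bigg[\frac1n\sum_{i=0}^{n-1}h(X_i)\,\bigg|\,\tau>n\bigg].
\]
Typically the first equals $\int h\,\dd\mu$ for a quasi-stationary measure $\mu$, and the second equals $\int h\eta\,\dd\mu$ for an eigenfunction $\eta$ of the transition kernel. General results of this kind rest on recurrence \cite{BR}, Lyapunov functions \cite{CV}, time reversal \cite{Tough} or quasi-compactness \cite{Vil}.

Castro, Goverse, Lamb and Rasmussen \cite{CGLR} established both limits for the random logistic map $Y_{n+1}=\omega_nY_n(1-Y_n)$ on $M=[0,1]$, with $\omega_n$ independent and uniform on $[a,b]$ and $1\le a<4<b$. The transition densities of this chain blow up at the endpoints, and the main difficulty is to find a quasi-stationary measure other than $\delta_0$. In \cite{CGLR} this measure is a limit of quasi-stationary measures of truncated chains, whose irreducibility is derived from Jakobson's theorem. Collapse to $\delta_0$ is excluded by an induction on the monotonicity of iterated densities, which requires a series of inequalities between inverse hyperbolic tangents. A second fixed point argument gives $\eta$, and convergence comes from the spectral theory of $AM$-compact operators on Banach lattices. We know of no other proof in the literature.

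The proof given here uses none of these tools. Near $0$ the system resembles $x\mapsto\omega x$, which multiplies a constant density by
\begin{equation}\label{theta}
\theta:=\mathbb E\bigg[\frac1{\omega_0}\bigg]=\frac{\log(b/a)}{b-a}.
\end{equation}
The transfer operator depends on a density $f$ only through $f(x)+f(1-x)$. Estimating this sum shows in a few lines that its spectral radius $r$ on $L^\infty$ satisfies
\begin{equation}\label{key}
r\ \ge\ \theta+\frac{\log(b/4)}{b-a}\ >\ \theta .
\end{equation}
Approximate eigenfunctions therefore cannot concentrate at $0$, and their weak limit is a bounded quasi-stationary density. Since $4x(1-x)$ eventually maps every interval onto $[0,1]$, the normalised transition operator satisfies a Doeblin condition on $L^1(M,\mu)$. The resulting contraction gives $\eta$ and both limits at once.

The new ingredient is the proof of \eqref{key}, together with its use in constructing the density. The other ideas are known. Obtaining a positive eigenvector from the resolvent is classical Perron--Frobenius theory \cite{Schaefer}. Comparing the spectral radius with the growth rate of the non-compact part is the principle behind \cite{Nussbaum,CV,Vil}, where such a comparison is a hypothesis. The contraction is Doeblin's, in the form known as the method of lower-bound functions \cite{LM}. Closest to this last step is the work of Tough \cite{Tough}, who assumes a bounded quasi-stationary density and a Doeblin condition for the adjoint kernel, and deduces exponential convergence and the existence of an integrable eigenfunction. The transfer operator, the constant $\theta$ and the use of $4x(1-x)$ to exclude periodicity already appear in \cite{CGLR}. We prove everything that we need from these sources.

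For completeness we also reprove the general theorems of \cite{CGLR}. There we replace Banach lattice theory by the Doob transform, used for quasi-ergodic limits in \cite{BR}, and by the classical Hilbert space analysis of the deterministic $\sigma$-algebra of a Markov operator \cite{Foguel}.

Section \ref{sec:main} fixes the notation and states the results. Sections \ref{sec:cyclic} and \ref{sec:as} treat general chains. Section \ref{sec:logistic} contains the whole proof for the logistic map. It does not use Sections \ref{sec:cyclic} and \ref{sec:as}, and can be read directly after Theorem \ref{thm:logistic}.

\section{Main results}\label{sec:main}

Let $M$ be a metric space, let $X_n$ be a Markov chain on $M\sqcup\partial$ absorbed at $\partial$, with transition kernel $\cP$, and let $\tau=\inf\{n;\ X_n\notin M\}$.

\begin{notation}
We write $\mu(f)=\int_Mf\,\dd\mu$ and $\cP^nf(x)=\int_Mf(y)\,\cP^n(x,\dd y)$. The symbols $\vee$ and $\wedge$ denote maximum and minimum, and $\one=\one_M$. Elements of $L^\infty$ are represented by bounded Borel functions.
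\end{notation}

\begin{definition}
A probability measure $\mu$ on $M$ is \emph{quasi-stationary}, with \emph{survival rate} $\lambda>0$, if $\mu(\cP f)=\lambda\mu(f)$ for all bounded Borel $f$. Equivalently, $\mathbb P_\mu[X_n\in\cdot\mid\tau>n]=\mu$ for all $n$.
\end{definition}

Given such a measure, put $S:=\cP/\lambda$. This operator is positive and preserves $\mu$-integrals, so it is a contraction of $L^1(M,\mu)$. We denote the norm of that space by $\|\cdot\|_1$. With
\[
B_nh:=\frac1n\sum_{i=0}^{n-1}S^i\big(h\,S^{n-i}\one\big),
\]
the Markov property gives
\begin{equation}\label{ratios}
\mathbb E_x[h(X_n)\mid\tau>n]=\frac{S^nh(x)}{S^n\one(x)},
\qquad
\mathbb E_x\bigg[\frac1n\sum_{i=0}^{n-1}h(X_i)\,\bigg|\,\tau>n\bigg]=\frac{B_nh(x)}{S^n\one(x)}.
\end{equation}

The main theorem is \cite[Theorem 2.1]{CGLR}, with rates added.

\begin{theorem}\label{thm:logistic}
Let $1\le a<4<b$ and $M=[0,1]$. Let $Y_{n+1}=\omega_nY_n(1-Y_n)$ be absorbed at $\mathbb R\setminus M$, where the $\omega_n$ are independent and uniform on $[a,b]$.
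\begin{enumerate}
\item[(i)] There is a quasi-stationary measure $\mu\ll\Leb$, with survival rate $\lambda$, whose density is bounded and bounded away from zero. In particular $\supp(\mu)=[0,1]$.
\item[(ii)] There is $\eta\in L^1(M,\mu)$ with $\cP\eta=\lambda\eta$, $\|\eta\|_1=1$ and $\eta>0$ on $(0,1)$.
\item[(iii)] For all $h\in L^\infty(M,\Leb)$ and all $x\in(0,1)$,
\[
\mathbb E_x\bigg[\frac1n\sum_{i=0}^{n-1}h(Y_i)\,\bigg|\,\tau>n\bigg]=\int_Mh\eta\,\dd\mu+O(1/n).
\]
\item[(iv)] There is $\rho\in(0,1)$ such that, for all $h\in L^\infty(M,\Leb)$ and all $x\in(0,1)$,
\[
\mathbb E_x[h(Y_n)\mid\tau>n]=\int_Mh\,\dd\mu+O(\rho^n).
\]
\end{enumerate}
The implied constants depend only on $a$, $b$, $x$ and $\sup|h|$.
\end{theorem}

The proof is in Section \ref{sec:logistic}. Proposition \ref{prop:small} extends the result to a range of parameters containing all the ``admissible pairs'' of \cite{CGLR}.

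The general theorems of \cite{CGLR} take $\mu$ and $\eta$ as given, under the following hypotheses.

\begin{hypone}
The chain $X_n$ has these four properties.
\begin{enumerate}
\item[(H1a)] It has a quasi-stationary measure $\mu$ with survival rate $\lambda$.
\item[(H1b)] Some $0\le\eta\in L^1(M,\mu)$ satisfies $\cP\eta=\lambda\eta$ and $\|\eta\|_1=1$.
\item[(H1c)] There is a measurable $\kappa\ge0$ such that $\cP f=\int_M\kappa(\cdot,y)f(y)\,\mu(\dd y)$ almost surely, for each $f\in L^1(M,\mu)$.
\item[(H1d)] If $\kappa=0$ almost everywhere on $(M\setminus A)\times A$, then $\mu(A)\in\{0,1\}$.
\end{enumerate}
\end{hypone}

\begin{hyptwo}
In addition to \textup{(H1)}, $\kappa(x,\cdot)\in L^\infty(M,\mu)$ for $\mu$-almost every $x$.
\end{hyptwo}

Under (H1) we write $\nu(\dd x)=\eta(x)\mu(\dd x)$.

\begin{theorem}\label{thm:mean}
Assume \textup{(H1)}. There are $m\ge1$ and a Borel partition $\{C_j\}_{j\in\mathbb Z/m\mathbb Z}$ of $M$ with the following properties.
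\begin{enumerate}
\item[(i)] $\nu(C_j)=1/m$, and $\{\cP\one_{C_j}>0\}\subset C_{j-1}$ up to a $\mu$-null set.
\item[(ii)] For $f\in L^1(M,\mu)$, $\frac1n\sum_{i=0}^{n-1}S^if\to\mu(f)\eta$ in $L^1(M,\mu)$ and almost surely.
\item[(iii)] The functions $g_j=m\eta\one_{C_j}$ satisfy $\|g_j\|_1=1$ and $Sg_j=g_{j-1}$. For $f\in L^1(M,\mu)$ and $0\le\ell<m$,
\[
S^{nm+\ell}f\xrightarrow{n\to\infty}\sum_jg_j\int_{C_{j+\ell}}f\,\dd\mu\quad\text{in }L^1(M,\mu).
\]
\item[(iv)] For $h\in L^\infty(M,\mu)$, the conditioned averages $B_nh/S^n\one$ converge to $\nu(h)$ in $L^1(M,\mu)$ and in the weak$^*$ topology of $L^\infty(M,\mu)$.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{sec:cyclic}. By (iii), $m$ is the number of eigenvalues of $S$ on the unit circle, as in \cite{CGLR}. The next two theorems, proved in Section \ref{sec:as}, concern convergence at individual points.

\begin{theorem}\label{thm:as}
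Assume \textup{(H1)} and one of the following:
\begin{enumerate}
\item[(a)] $\eta\ge K$ almost surely, for some constant $K>0$;
\item[(b)] $S^n\one\le G$ for all $n$, for some $G\in L^1(M,\mu)$;
\item[(c)] Hypothesis \textup{(H2)}.
\end{enumerate}
Let $h\in L^\infty(M,\mu)$. Then, for $\mu$-almost every $x$,
\begin{equation}\label{limits}
\frac{B_nh(x)}{S^n\one(x)}\to\nu(h)
\qquad\text{and, if $m=1$,}\qquad
\frac{S^nh(x)}{S^n\one(x)}\to\mu(h).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:points}
Assume \textup{(H1)}, and let $K_i\subset M$ be compact sets such that $f\mapsto\cP f|_{K_i}$ defines a map $L^1(M,\mu)\to\mathcal C^0(K_i)$ for each $i$. On these sets take the version $\cP\eta/\lambda$ of $\eta$. Then \eqref{limits} holds for all $h\in L^\infty(M,\mu)$ and all $x\in\bigcup_iK_i$ with $\eta(x)>0$.
\end{theorem}

\begin{remark}
The arXiv statement of \cite[Theorem 2.2]{CGLR} has $\mu(C_j)=1/m$ in (i), and integrals over $M$ in (iii). For $m>1$ these need the corrections made above. For example, the chain on $\{0,1\}$ with $\cP(0,\{1\})=1$, $\cP(1,\{0\})=1/4$ and $\cP(1,\partial)=3/4$ has $m=2$ and $\mu=(1/3,2/3)$. Our form of (iii) is the one derived in \cite[Section 4]{CGLR}.
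\end{remark}

\section{Cyclic decomposition}\label{sec:cyclic}

Assume (H1). In this section, sets that differ by a null set are identified. Since $\cP\eta=0$ outside $A=\{\eta>0\}$, the kernel $\kappa$ vanishes on $(M\setminus A)\times A$. So $\eta>0$ almost surely by (H1d), and we can define the Doob transform
\[
Qu:=\frac{S(\eta u)}{\eta}=\int_Mq(\cdot,y)u(y)\,\nu(\dd y),\qquad q(x,y):=\frac{\kappa(x,y)}{\lambda\eta(x)}.
\]
It is positive, fixes $\one$ and preserves $\nu$-integrals. By Jensen's inequality it is a contraction of the real space $L^2(M,\nu)$, whose norm we denote by $\|\cdot\|_2$. Let
\[
H:=\{u\in L^2(M,\nu);\ \|Q^nu\|_2=\|u\|_2\text{ for all }n\}.
\]

\begin{lemma}\label{lem:H}
There is a finite partition $\{C_j\}_{j\in\mathbb Z/m\mathbb Z}$ of $M$ such that $H=\mathrm{span}\{\one_{C_j}\}$, $\nu(C_j)=1/m$ and $Q\one_{C_j}=\one_{C_{j-1}}$.
\end{lemma}

\begin{proof}
The set $H$ is the common kernel of the positive semidefinite operators $I-Q^{*n}Q^n$. Hence it is a closed subspace, and $Q$ maps it isometrically into itself. It contains $\one$, and $u\in H$ implies $|u|\in H$ because $|Q^nu|\le Q^n|u|$. Thus $\Sigma:=\{A;\ \one_A\in H\}$ is a $\sigma$-algebra. Every $u\in H$ is $\Sigma$-measurable, since $\one_{\{u>t\}}=\lim_k1\wedge k(u-t)^+$.

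For $A\in\Sigma$, the function $u=Q\one_A$ satisfies $0\le u\le1$ and $\nu(u)=\nu(A)=\nu(u^2)$. So it is the indicator of a set $TA\in\Sigma$. As $Q$ preserves inner products on $H$,
\begin{equation}\label{T}
\nu(TA\cap TA')=\nu(A\cap A')\qquad\text{for }A,A'\in\Sigma.
\end{equation}

If $\Sigma$ had no atom, we could split $M$ into sets $A_1,\dots,A_k\in\Sigma$ of measure $1/k$, for any $k$. The set $\bigcup_iTA_i\times A_i$ would have $\nu\otimes\nu$-measure $1/k$, while the integral of $q$ over it would be $1$. For large $k$ this contradicts the integrability of $q$.

Let $C$ be an atom. The sets $T^nC$ have equal measure, so two of them overlap. By \eqref{T} there is a least $m\ge1$ with $\nu(C\cap T^mC)>0$. Then $T^mC=C$, and the sets $C_j:=T^{m-j}C$, $0\le j<m$, are disjoint. Each is an atom, because $T^j$ would carry a splitting of $C_j$ to a splitting of $C$. Their union $A$ satisfies $Q\one_A=\one_A$, so $A=M$ by (H1d).
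\end{proof}

The lemma shows that $\kappa$ vanishes outside $\bigcup_jC_{j-1}\times C_j$. Therefore
\begin{equation}\label{shift}
S(\one_{C_j}f)=\one_{C_{j-1}}Sf\qquad\text{for }f\in L^1(M,\mu).
\end{equation}
In particular $g_j=m\eta\one_{C_j}$ satisfies $Sg_j=g_{j-1}$. Define
\[
\Pi_nf:=\sum_jg_j\int_{C_{j+n}}f\,\dd\mu,\qquad\text{so that}\quad\Pi_n=S^n\Pi_0 .
\]

\begin{lemma}\label{lem:conv}
For every $f\in L^1(M,\mu)$, $\|S^nf-\Pi_nf\|_1\to0$.
\end{lemma}

\begin{proof}
Both operators are contractions, so by density we may assume that $f/\eta$ is bounded. Then $u=(f-\Pi_0f)/\eta$ is bounded and orthogonal to $H$, and by \eqref{shift} every $Q^nu$ is orthogonal to $H$. The norms $\|Q^nu\|_2$ decrease to a limit $s$, and they dominate $\|S^nf-\Pi_nf\|_1=\nu(|Q^nu|)$.

Some subsequence $Q^{n_k}u$ converges weakly in $L^2(M,\nu)$. Being uniformly bounded, it converges against every integrable function, and in particular against $q(x,\cdot)$ for almost every $x$. Thus $Q^{n_k+1}u$ converges almost surely, and hence in $L^2(M,\nu)$, to some $v\perp H$. But $\|Q^nv\|_2=s$ for all $n\ge0$, so $v\in H$. It follows that $v=0$ and $s=0$.
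\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
The two lemmas give (i) and (iii). The mean of $\Pi_nf$ over a period is $\mu(f)\eta$, which gives (ii) in $L^1(M,\mu)$. For the almost-sure part, apply to $u=f/\eta$ the Hopf--Dunford--Schwartz ergodic theorem \cite[Theorem VIII.6.6]{DS}: if a linear operator $Q$ contracts both $L^1$ and $L^\infty$, then $\frac1n\sum_{i<n}Q^iu$ converges almost everywhere for each $u\in L^1$. This theorem is used nowhere else.

For (iv), write
\[
e_n:=\Pi_n\one=w_n\eta,\qquad w_n:=m\sum_j\mu(C_{j+n})\one_{C_j}.
\]
Then $w\le w_n\le m$, where $w:=m\min_j\mu(C_j)>0$. By \eqref{shift}, $S^i(he_{n-i})=w_nS^i(h\eta)$. Hence
\[
\bigg\|B_nh-\frac{w_n}n\sum_{i=0}^{n-1}S^i(h\eta)\bigg\|_1\le\frac{\|h\|_\infty}n\sum_{k=1}^n\|S^k\one-e_k\|_1\to0.
\]
Together with (ii) and Lemma \ref{lem:conv}, this shows that the three sequences
\begin{equation}\label{errors}
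S^n\one-e_n,\qquad B_nh-\nu(h)e_n,\qquad S^nh-\Pi_nh
\end{equation}
tend to $0$ in $L^1(M,\mu)$. We have $S^n\one>0$ almost surely because $S^n\eta=\eta>0$. Since $e_n\ge w\eta>0$, the ratios $B_nh/S^n\one$ tend to $\nu(h)$ in measure. They are bounded by $\|h\|_\infty$, so dominated convergence gives (iv).
\end{proof}

\section{Almost-sure convergence}\label{sec:as}

Pointwise convergence follows by applying $S$ once more. Fix Borel versions of $h$, $\eta\ge0$ and the partition, so that the functions in \eqref{errors} are defined everywhere.

\begin{lemma}\label{lem:point}
Suppose that $0<S\eta(x)<\infty$, and that $Su_n(x)\to0$ for each of the three sequences $u_n$ in \eqref{errors}. Then \eqref{limits} holds at $x$.
\end{lemma}

\begin{proof}
The numbers $t_n=Se_n(x)$ lie between $wS\eta(x)$ and $mS\eta(x)$. By assumption $S^{n+1}\one(x)=t_n+o(1)$, and
\[
B_{n+1}h(x)=\frac{h(x)S^{n+1}\one(x)+nSB_nh(x)}{n+1}=\nu(h)t_n+o(1).
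\]
If $m=1$, then $\Pi_nh=\mu(h)e_n$, so that also $S^{n+1}h(x)=\mu(h)t_n+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:as}]
Let $u_n$ be one of the sequences \eqref{errors}. For almost every $x$ we have $0<S\eta(x)<\infty$ and $\lambda Su_n(x)=\int\kappa(x,y)u_n(y)\,\mu(\dd y)$ for all $n$. By Lemma \ref{lem:point}, it suffices to show that this integral tends to $0$. Under (c) it is bounded by $\|\kappa(x,\cdot)\|_\infty\|u_n\|_1$. Under (b), $u_n\to0$ in measure and $|u_n|$ is bounded by a fixed multiple of $G+\eta$. Since $\kappa(x,\cdot)(G+\eta)$ is integrable for almost every $x$, dominated convergence applies. Finally, (a) implies (b) with $G=\eta/K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:points}]
For $x\in K_i$, the map $f\mapsto Sf(x)$ is a positive linear functional on $L^1(M,\mu)$. It is bounded: otherwise there would be $f_k\ge0$ with $\|f_k\|_1\le2^{-k}$ and $Sf_k(x)\ge k$, and its value at $\sum_kf_k$ could not be finite. Hence Lemma \ref{lem:point} applies whenever $\eta(x)>0$.
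\end{proof}

\section{Random logistic map with escape}\label{sec:logistic}

Let $Y_n$ be as in Theorem \ref{thm:logistic}. For $x\in(0,1)$, the measure $\cP(x,\cdot)$ has density
\[
p(x,y)=\frac{\one\{ax(1-x)<y<bx(1-x)\}}{(b-a)\,x(1-x)}
\]
on $[0,1]$. In particular, a chain started in $(0,1)$ almost surely never visits $0$ or $1$. Densities evolve under the transfer operator
\[
\cL f(y):=\int_0^1f(x)p(x,y)\,\dd x,\qquad\text{which satisfies}\quad\int_0^1h\,\cL f\,\dd y=\int_0^1f\,\cP h\,\dd x
\]
for bounded $h$ and integrable $f$. For $0<y\le1$, the substitution $\omega=y/(x(1-x))$ on each half of $(0,1)$ gives
\begin{equation}\label{L}
\cL f(y)=\frac1{b-a}\int_{a\vee4y}^b\frac{f(x_\omega)+f(1-x_\omega)}{\sqrt{1-4y/\omega}}\,\frac{\dd\omega}\omega,
\end{equation}
where $x_\omega\in(0,1/2]$ solves $\omega x(1-x)=y$. With $\theta$ as in \eqref{theta}, we have two bounds:
\begin{align}
|\cL f(y)|&\le\frac b{(b-a)y}\int_0^1|f|\,\dd x&&\text{for }0<y\le1,\label{far}\\
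|\cL f(y)|&\le\frac\theta{\sqrt{1-4\delta/a}}\big(\|f\|_\infty+\|f\one_{[1/2,1]}\|_\infty\big)&&\text{for }0<y\le\delta<a/4.\label{near}
\end{align}
The first holds because $p(x,y)\le b/((b-a)y)$, and the second follows from \eqref{L}. So $\cL$ is a bounded positive operator on $L^\infty(M,\Leb)$, with spectral radius $r=\lim_n\|\cL^n\one\|_\infty^{1/n}$.

\begin{lemma}\label{lem:radius}
We have $r\ge\gamma:=\dfrac1{b-a}\log\dfrac{b^2}{4a}>\theta$.
\end{lemma}

\begin{proof}
Suppose that $f(x)+f(1-x)\ge c\ge0$ on $(0,1)$. Dropping the square root in \eqref{L} gives, for $y\in(0,1)$,
\[
\cL f(y)+\cL f(1-y)\ge\frac c{b-a}\log\frac{b^2}{(a\vee4y)(a\vee4(1-y))}\ge c\gamma .
\]
Indeed, the denominator is one of $a^2$, $4ay$, $4a(1-y)$ and $16y(1-y)$, and each is at most $4a$ when $1\le a<4$. By induction $\cL^n\one(y)+\cL^n\one(1-y)\ge2\gamma^n$, so $r\ge\gamma$. Finally, $\gamma>\theta$ because $b>4$.
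\end{proof}

\begin{lemma}\label{lem:density}
There is a bounded probability density $g$ with $\cL g=rg$.
\end{lemma}

\begin{proof}
For $z>r$ let $g_z=\varepsilon_z\sum_{n\ge0}z^{-n-1}\cL^n\one$, where $\varepsilon_z>0$ is chosen so that $\|g_z\|_\infty=1$. Then
\begin{equation}\label{approx}
\cL g_z=zg_z-\varepsilon_z\le(z-\varepsilon_z)g_z .
\end{equation}
Since $g_z\ge\varepsilon_z/z>0$, iterating this inequality gives $r\le z-\varepsilon_z$. Thus $\varepsilon_z\to0$ as $z\downarrow r$. Let $z\downarrow r$ along a sequence on which $g_z$ has a weak$^*$ limit $g\ge0$ in $L^\infty(M,\Leb)$. Integrating the equality in \eqref{approx} against bounded functions and passing to the limit gives $\cL g=rg$.

Suppose that $g=0$. Then $\int g_z\,\dd x\to0$, so by \eqref{far} and \eqref{approx}, $g_z\to0$ uniformly on $[\delta,1]$ for every $\delta>0$. Fix $\delta<a/4$. The essential supremum of $g_z$ on $(0,\delta)$ is eventually $1$, and \eqref{near} and \eqref{approx} give
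\[
z-\varepsilon_z\le\frac{\theta\,(1+o(1))}{\sqrt{1-4\delta/a}} .
\]
Letting $z\downarrow r$ and then $\delta\downarrow0$ yields $r\le\theta$, contrary to Lemma \ref{lem:radius}. So $g\ne0$, and we normalise it.
\end{proof}

\begin{lemma}\label{lem:spread}
For every $x_0\in(0,1)$ there are a neighbourhood $J\subset(0,1)$ of $x_0$, an integer $N\ge1$ and $c>0$ such that $\cP^N(x,\cdot)\ge c\,\Leb$ on $[0,1]$ for all $x\in J$.
\end{lemma}

\begin{proof}
Let $F(x)=4x(1-x)$, and let $U\subset[0,1]$ be a closed interval of positive length. Choose $\sigma>0$ so small that $[4-\sigma,4+\sigma]\subset[a,b]$ and $|4/\omega-1|\le\frac12\Leb(F(U))$ whenever $|\omega-4|\le\sigma$. If $y>0$ is in the lower half of the interval $F(U)$, then $4y/\omega\in F(U)$ for all $\omega\in[4-\sigma,4]$. If $y$ is in the upper half, the same holds for all $\omega\in[4,4+\sigma]$. For these $\omega$ we have $\omega\ge4y$ and $F(x_\omega)=4y/\omega\in F(U)$, so $x_\omega$ or $1-x_\omega$ lies in $U$. By \eqref{L},
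\[
\cL\one_U\ge\frac\sigma{b(b-a)}\one_{F(U)}\quad\text{on }(0,1].
\]
Since $F(\sin^2t)=\sin^22t$, there is $k$ with $F^k(U)=[0,1]$. Applying the last inequality to $U,F(U),\dots,F^{k-1}(U)$ shows that $\cL^k\one_U$ is bounded away from zero on $(0,1]$.

The set $\{p>0\}$ is open in $(0,1)\times[0,1]$ and contains $(x_0,F(x_0))$. So it contains a rectangle $J\times U$, with $J$ a neighbourhood of $x_0$ and $U$ as above. For $x\in J$, the density of $\cP^{k+1}(x,\cdot)$ is $\cL^k(p(x,\cdot))\ge\frac4{b-a}\cL^k\one_U$. Take $N=k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:logistic}]
By Lemma \ref{lem:density}, $\mu(\dd x):=g(x)\,\dd x$ is quasi-stationary with survival rate $\lambda:=r$. Take $J$, $N$ and $c$ from Lemma \ref{lem:spread} for a point $x_0\in\supp(\mu)\cap(0,1)$. Then $\mu(J)>0$ and
\[
\lambda^N\mu=\int_M\cP^N(x,\cdot)\,\mu(\dd x)\ge c\,\mu(J)\,\Leb\quad\text{on }[0,1].
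\]
This proves (i). The remaining items take two steps.

\begin{step}
The iterates of $S=\cP/\lambda$ converge exponentially fast in $L^1(M,\mu)$.
\end{step}

Put $\psi=c\lambda^{-N}\|g\|_\infty^{-1}\one_J$, so that $\mu(\psi)>0$. Lemma \ref{lem:spread} gives $S^Nf\ge\mu(f)\psi$ for $f\ge0$. If instead $\mu(f)=0$, then $\mu(f^+)=\mu(f^-)$, and hence
\[
\|S^Nf\|_1\le\|S^Nf^+-\mu(f^+)\psi\|_1+\|S^Nf^--\mu(f^-)\psi\|_1=(1-\mu(\psi))\|f\|_1 .
\]
So there are $D<\infty$ and $\rho\in(0,1)$ such that $\|S^nf\|_1\le D\rho^n\|f\|_1$ whenever $\mu(f)=0$. Taking $f=S\one-\one$ shows that $S^n\one$ converges in $L^1(M,\mu)$. Its limit $\eta$ satisfies $\eta\ge0$, $S\eta=\eta$ and $\mu(\eta)=1$. Applying the same bound to $f-\mu(f)\eta$ gives
\begin{equation}\label{gap}
\|S^nf-\mu(f)\eta\|_1\le2D\rho^n\|f\|_1\qquad\text{for all }f\in L^1(M,\mu).
\end{equation}

\begin{step}
Items \textup{(ii)--(iv)} hold.
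\end{step}

For each $x\in(0,1)$, the function $p(x,\cdot)/g$ is bounded by (i). Hence $f\mapsto Sf(x)$ is a bounded functional on $L^1(M,\mu)$. Replace $\eta$ by its version $S\eta$, so that $S\eta=\eta$ at every point of $(0,1)$. Lemma \ref{lem:spread}, applied at $x$, bounds $\eta(x)$ below by a positive multiple of $\int_0^1\eta\,\dd y>0$. This proves (ii).

Now fix $x\in(0,1)$. Applying the functional to $S^{n-1}f-\mu(f)\eta$ and using \eqref{gap}, we find $D_x<\infty$ such that
\begin{equation}\label{pointgap}
|S^nf(x)-\mu(f)\eta(x)|\le D_x\rho^n\|f\|_1\qquad\text{for }n\ge1.
\end{equation}
With $f=h$ and $f=\one$, this gives (iv) by \eqref{ratios}.

For $1\le i<n$, the function $f=hS^{n-i}\one$ has $\|f\|_1\le\|h\|_\infty$, and $\mu(f)=\mu(h\eta)+O(\rho^{n-i})$ by \eqref{gap}. So \eqref{pointgap} gives
\[
S^i(hS^{n-i}\one)(x)=\eta(x)\mu(h\eta)+O(\rho^i+\rho^{n-i}).
\]
The term with $i=0$ is $h(x)S^n\one(x)=O(1)$. Averaging over $i$, we obtain $B_nh(x)=\eta(x)\mu(h\eta)+O(1/n)$. Dividing by $S^n\one(x)=\eta(x)+O(\rho^n)$ proves (iii).
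\end{proof}

\subsection{Parameters below one}

The assumption $a\ge1$, as opposed to $a>0$, was used only in Lemma \ref{lem:radius}. It can be relaxed by keeping the square root in \eqref{L}.

\begin{proposition}\label{prop:small}
Theorem \ref{thm:logistic} holds whenever $0<a<4<b$ and $ab>1$.
\end{proposition}

\begin{proof}
We only need $r>\theta$. The induction in Lemma \ref{lem:radius} shows that
\[
(b-a)\,r\ge\inf_{0<y\le1/2}\big(I(y)+I(1-y)\big),\qquad I(y):=\int_{a\vee4y}^b\frac{\dd\omega}{\sqrt{\omega(\omega-4y)}} .
\]
If $y\le a/4$, the sum is at least $\log(b/a)+\log(b/4)$. For $a/4<y<1$, the inequality $b-4y\ge b(1-y)$ gives
\[
I(y)=2\log\frac{\sqrt b+\sqrt{b-4y}}{2\sqrt y}\ge\log b+2\log\frac{1+\sqrt{1-y}}{2\sqrt y}\ge\log b+\log\frac{1-y}y .
\]
So if $a/4<y\le1/2$, the sum is at least $2\log b$. Both lower bounds exceed $\log(b/a)=(b-a)\theta$.
\end{proof}

\begin{remark}
An admissible pair in the sense of \cite[Definition 6.1]{CGLR} satisfies either $a\ge2$ or, by the first defining inequality at $x=a/4$,
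\[
\frac a4\ge\frac12-\frac12\sqrt{1-\frac2b}\ge\frac1{2b}.
\]
In both cases $ab\ge2$, so Proposition \ref{prop:small} covers every admissible pair. We make no claim for $ab\le1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BR}
L.~A. Breyer and G.~O. Roberts.
A quasi-ergodic theorem for evanescent processes.
\emph{Stochastic Process. Appl.}, 84:177--186, 1999.

\bibitem{CGLR}
M.~M. Castro, V.~P.~H. Goverse, J.~S.~W. Lamb, and M.~Rasmussen.
On the quasi-ergodicity of absorbing Markov chains with unbounded transition densities, including random logistic maps with escape.
\emph{Ergodic Theory Dynam. Systems}, published online 2023. Numbering refers to arXiv:2209.01281.

\bibitem{CV}
N.~Champagnat and D.~Villemonais.
General criteria for the study of quasi-stationarity.
\emph{Electron. J. Probab.}, 28, no.~22, 1--84, 2023.

\bibitem{DS}
N.~Dunford and J.~T. Schwartz.
\emph{Linear Operators, Part I}.
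Interscience, New York, 1958.

\bibitem{Foguel}
S.~R. Foguel.
\emph{The Ergodic Theory of Markov Processes}.
Van Nostrand Reinhold, New York, 1969.

\bibitem{LM}
A.~Lasota and M.~C. Mackey.
\emph{Chaos, Fractals, and Noise}.
Springer, New York, second edition, 1994.

\bibitem{Nussbaum}
R.~D. Nussbaum.
Eigenvectors of nonlinear positive operators and the linear Krein--Rutman theorem.
In \emph{Fixed Point Theory}, Lecture Notes in Math. 886, pages 309--330. Springer, 1981.

\bibitem{Schaefer}
H.~H. Schaefer.
\emph{Banach Lattices and Positive Operators}.
Springer, 1974.

\bibitem{Tough}
O.~Tough.
$L^\infty$-convergence to a quasi-stationary distribution.
arXiv:2210.13581, 2022.

\bibitem{Vil}
D.~Villemonais.
Quasi-compactness for dominated kernels with application to quasi-stationary distribution theory.
arXiv:2510.19573, 2025.

\end{thebibliography}

\end{document}
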